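\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsthm,amsmath,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\begin{document}

\title{Uniqueness And Propagation Of Chaos For Local Volatility With Stochastic Interest Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\blfootnote{\emph{Key Words}: Local volatility, Stochastic interest rates, McKean--Vlasov equation, Particle method.}
\blfootnote{\emph{AMS 2020 Classification}: 60H10, 65C35, 91G20, 91G30.}

\begin{abstract}
When interest rates are random, the local volatility which reproduces a surface of option prices is defined only implicitly, through a singular McKean--Vlasov equation. We prove that a solution which is bounded away from zero is the only solution. The short rate can be any adapted process with uniformly sub-Gaussian marginals, arbitrarily dependent on the Brownian motion driving the asset, and neither the maturity nor the volatility of the rate needs to be small. The conditions on the prices hold whenever their Dupire volatility is bounded above and away from zero and has bounded derivatives.

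Under the same hypotheses we prove that the particle method of Guyon and Henry-Labord\`ere, with a truncation which is inactive in the limit, converges to this solution at a polynomial rate. No smoothing of the interaction is required.
\end{abstract}

\section{Introduction}

This paper is about local volatility models in which the interest rate is random. We show that the prices of European options determine the local volatility in such a model, and that the particle method used to compute it converges.

Suppose that an asset price satisfies
\begin{equation}\label{eq:S}
dS_t=r_tS_t\,dt+\sigma_{\rm loc}(t,S_t)S_t\,dW_t,\qquad S_0=1,
\end{equation}
where $W$ is a Brownian motion and $r$ is the short rate. If $r$ is deterministic, Dupire's formula \cite{Dupire} expresses $\sigma_{\rm loc}$ as an explicit function $\sigma_{\rm Dup}$ of the call prices $C(t,K)$. If $r$ is random, there is a correction,
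\begin{equation}\label{eq:correction}
\sigma_{\rm loc}^2(t,K)=\sigma_{\rm Dup}^2(t,K)-\frac{2\,\E\left[D_t(r_t-f(t))1_{\{S_t>K\}}\right]}{K\,\partial^2C/\partial K^2},
\end{equation}
where $D$ is the discount factor and $f$ is the forward rate (see \cite{Atlan}, \cite{GHL} and \cite{HokTan}). The expectation in (\ref{eq:correction}) is not a quoted price. It depends on $\sigma_{\rm loc}$ itself at all earlier times, so (\ref{eq:S}) and (\ref{eq:correction}) together form a McKean--Vlasov equation.

In practice this equation is solved by finite differences \cite{HokTan}, by Monte Carlo methods \cite{Ogetbil}, or by the particle method of Guyon and Henry-Labord\`ere \cite{GHL}, \cite{GHLbook}. To our knowledge, it has not been known whether the solution is unique or whether the particle method converges. Both questions are recorded as open in Section 3.1 of \cite{CMR}, for a wider family of hybrid models which also allows a stochastic volatility factor and a second rate. The difficulty in (\ref{eq:correction}) is that the law enters the diffusion coefficient through an indicator function, and that the result is divided by a density which vanishes in the tails.

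The rigorous work on calibration equations has concentrated on local stochastic volatility, where the law enters through a conditional expectation given the spot. See \cite{Abergel}, \cite{JourdainZhou}, \cite{LSZ}, \cite{Djete}, \cite{Mustapha} and \cite{Mutual} for that equation, and \cite{BBBS} and \cite{ReisingerTsianni} for particle approximations of its regularized forms. Stochastic rates are treated by optimal transport in \cite{JLO}, but there finitely many options are fitted and the volatility may also depend on the rate. Indicator interactions appear in rank-based diffusions \cite{BossyTalay}, \cite{JourdainReygner}. In that case the coefficients depend only on the distribution function of the process, which satisfies a closed equation. This fails for (\ref{eq:correction}), which involves the joint law of the spot, the rate and the discount factor.

Our proof uses the fact that the marginals of a calibrated model are known in advance. If the spot is perturbed, the expectation in (\ref{eq:correction}) changes only through those outcomes which cross the strike. Their probability is proportional to the known density, and this cancels the denominator. The estimate costs one logarithm, which Gronwall's argument can absorb. This strategy is modelled on the uniqueness proofs of Yudovich \cite{Yudovich} and Loeper \cite{Loeper}, and Lemma \ref{lem:cross} below is a weighted, one-sided relative of Loeper's bound on a negative Sobolev norm by a quadratic transport cost.

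We now describe the setting. Fix $T>0$ and a filtered probability space, satisfying the usual conditions, which carries a Brownian motion $W$ and a progressively measurable process $r$. The only assumption on $r$ is that
\begin{equation}\label{eq:R}
\sup_{t\le T}\E\left[\exp(c\,r_t^2)\right]<\infty\quad\textrm{for some }c>0.
\end{equation}
This includes the Hull--White model and its multi-factor versions, with any correlation with $W$. Set
\begin{gather*}
D_t=e^{-\int_0^tr_s\,ds},\qquad P(t)=\E[D_t],\qquad f(t)=\E[D_tr_t]/P(t),\\
q_t=r_t-f(t),\qquad Z_t=D_t/P(t)=e^{-\int_0^tq_s\,ds}.
\end{gather*}
The forward measure is $\QQ_t=Z_t\cdot\PP$, with expectation $\E_t$, so that $\E_t[q_t]=0$. By Jensen's inequality and (\ref{eq:R}), all moments of $q_t$, $Z_t$ and $1/Z_t$ are bounded on $[0,T]$. The Cauchy--Schwarz inequality then gives an $\eta>0$ with
\begin{equation}\label{eq:eta}
\E_t\left[\exp(q_t^2/\eta^2)\right]\le e\qquad(0\le t\le T).
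\end{equation}

We work with $Y_t=\log(P(t)S_t)$, the logarithm of the ratio of the spot to its forward price. Writing $\sigma$ for the local volatility in this variable, (\ref{eq:S}) becomes
\begin{equation}\label{eq:Y}
dY_t=\left(q_t-\tfrac12\sigma^2(t,Y_t)\right)dt+\sigma(t,Y_t)\,dW_t,\qquad Y_0=0.
\end{equation}
The put with maturity $t$ and strike $k/P(t)$ has price $\E_t[(k-e^{Y_t})_+]$. So, prescribing the option prices is the same as prescribing the law of $Y_t$ under $\QQ_t$.

The conditions on these laws are stated using
\begin{equation*}
\omega(x)=x\sqrt{\log(e/x)},\qquad 0\le x\le1,
\end{equation*}
which is concave and increases from $0$ to $1$. It arises as follows. If $\E[\exp(\xi^2/\eta^2)]\le e$, then Jensen's inequality under $\PP(\cdot\mid A)$ gives
\begin{equation}\label{eq:jensen}
\E\left[|\xi|1_A\right]\le\eta\,\omega(\PP(A))
\end{equation}
for every event $A$.

\begin{definition}\label{def:market}
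Let $p(t,\cdot)$, $0<t\le T$, be a measurable family of strictly positive and continuous probability densities on $\R$. Denote their distribution functions by $F(t,\cdot)$ and set $u=\min(F,1-F)$. We call $p$ a \emph{regular market} if there is a constant $L$ and a bounded measurable function $v(t,y)$, continuous in $y$, such that the following hold for all $t\in(0,T]$, $k>0$ and $y,y'\in\R$.
\begin{enumerate}
\item\label{m:dupire} $\int(k-e^y)_+p(t,y)\,dy=(k-1)_++\frac k2\int_0^t(vp)(s,\log k)\,ds$.
\item\label{m:lower} $\omega(u(t,y))\le L\sqrt t\,p(t,y)$.
\item\label{m:modulus} $\sqrt t\,|p(t,y)-p(t,y')|\le L\,\omega(|F(t,y)-F(t,y')|)$.
\end{enumerate}
\end{definition}

The first condition says that $v$ is the Dupire variance of the prices. The other two say that the densities have tails of Gaussian type, and are satisfied when $v$ is sufficiently smooth and bounded away from zero (Section \ref{sec:dupire}).

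\begin{definition}
A \emph{calibrated model} for a regular market is a locally bounded measurable $\sigma:[0,T]\times\R\rightarrow[0,\infty)$, together with a continuous adapted solution $Y$ of (\ref{eq:Y}), such that $Y_t$ has density $p(t,\cdot)$ under $\QQ_t$ for every $t>0$.

It is \emph{admissible} if $\inf\sigma>0$ and at least one of the functions $v$ and $\sigma^2$ is Lipschitz continuous in $y$, uniformly in $t$.
\end{definition}

It is shown in Section \ref{sec:forward} that, for a calibrated model, the correction to the Dupire variance is at most $2\eta L\sqrt t$ in absolute value. So nothing is lost by truncating it. Fix any $B\ge\eta L$, write $[x]_t$ for the point of $[-B\sqrt t,B\sqrt t]$ nearest to $x$ and, for a function $G$ on $\R$, set
\begin{equation*}
a_G(t,y)=\left(v(t,y)-2\left[G(y)/p(t,y)\right]_t\right)_+.
\end{equation*}
The calibration equation is then
\begin{equation}\label{eq:MV}
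\begin{split}
&dY_t=\left(q_t-\tfrac12\alpha_t\right)dt+\sqrt{\alpha_t}\,dW_t,\qquad Y_0=0,\\
&\alpha_t=a_{G_t}(t,Y_t),\qquad G_t(y)=\E_t\left[q_t1_{\{Y_t>y\}}\right].
\end{split}
\end{equation}
Our first result is the following.

\begin{theorem}\label{thm:unique}
Suppose that a regular market has an admissible calibrated model $(\sigma,Y)$. Then every calibrated model $(\tilde\sigma,\tilde Y)$ satisfies $\tilde\sigma=\sigma$ almost everywhere and $\tilde Y=Y$ almost surely. Furthermore, $Y$ is the only continuous adapted solution of (\ref{eq:MV}).
\end{theorem}

The competing model is not required to be continuous in $y$ or bounded away from zero, and a competing solution of (\ref{eq:MV}) is not assumed to be calibrated. The proof is given in Section \ref{sec:uniqueness}.

To define the particle system, take the product of $N$ copies of the filtered probability space, and write $W^i,q^i,Z^i,Y^i$ for the copies of our processes. Choose a time step $h\in(0,T]$ and set $\bar t=h\lfloor t/h\rfloor$. The particles $X^1,\ldots,X^N$ start at $0$ and satisfy
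\begin{equation}\label{eq:particles}
\begin{split}
&dX^i_t=\left(q^i_t-\tfrac12a^N(t,X^i_{\bar t})\right)dt+\sqrt{a^N(t,X^i_{\bar t})}\,dW^i_t,\\
&a^N(t,y)=a_{G^N_t}(t,y),\qquad G^N_t(y)=\frac1N\sum_{j=1}^NZ^j_tq^j_t1_{\{X^j_{\bar t}>y\}}.
\end{split}
\end{equation}
Only positions at the preceding grid time occur on the right hand side, so this is an explicit recursion.

\begin{theorem}\label{thm:chaos}
Suppose that a regular market has an admissible calibrated model $(\sigma,Y)$. Then there are constants $C$ and $\gamma>0$ such that
\begin{equation*}
\E\left[\sup_{t\le T}|X^1_t-Y^1_t|^2\right]+\E\left[\int_0^T\!\!\int|a^N-\sigma^2|^2p\,dy\,dt\right]\le C\left(h+N^{-1/2}\right)^\gamma
\end{equation*}
for all $N\ge1$ and $h\in(0,T]$.
\end{theorem}

As the $Y^i$ are independent and the system is exchangeable, this gives propagation of chaos. The second term shows that the algorithm also recovers the local volatility function. The proof is in Section \ref{sec:particles}.

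We finish with the limits of these results. They are not existence theorems, and an admissible model need not exist (Section \ref{sec:gauss}). We treat one short rate and no stochastic volatility factor, so the four-factor model of \cite{CMR} is not covered. Condition (\ref{eq:R}) excludes rates with exponential tails, such as the Cox--Ingersoll--Ross process. Finally, the exponent $\gamma$ which we obtain deteriorates as $T$ grows, and we do not claim that it is optimal.

Throughout, $C$ and $c$ denote positive constants which can change from line to line. They may depend on $T$, $B$ and the bounds in the hypotheses, but not on $t$, $N$, $h$ or the parameters $\beta$, $\delta$ and $\theta$ used below.

\section{Examples}

This section verifies the hypotheses in some standard situations. The standard normal distribution function is denoted by $\mathcal N$, and $\bar{\mathcal N}=1-\mathcal N$. We use the following lemma, whose proof combines two classical tools.

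\begin{lemma}\label{lem:example}
Let $\kappa>0$, let $g$ be a continuous deterministic function, and suppose that
\begin{equation*}
V_t=\kappa W_t+g(t)+\int_0^tb(s,V_s)\,ds,
\end{equation*}
where $b$ is measurable, is continuously differentiable in its second argument $x$, and $b(s,0)$ and $b_x$ are bounded. Let $\Phi:\R\rightarrow\R$ be increasing and twice continuously differentiable, with $\Phi'$, $1/\Phi'$ and $\Phi''$ bounded.

Then $\Phi(V_t)$ has a strictly positive continuous density satisfying conditions \ref{m:lower} and \ref{m:modulus} of Definition \ref{def:market}. The constant $L$ depends only on $T$, $\kappa$ and the bounds on $b_x$, $\Phi'$, $1/\Phi'$ and $\Phi''$.
\end{lemma}
\begin{proof}
Perturb $W$ in the adapted direction whose time derivative is
$(1-sb_x(s,V_s))/(\kappa t)$. The linearized equation shows that the derivative of $V_s$ in this direction is $s/t$. The integration by parts formula on Wiener space (\cite{Nualart} Section 1.3) therefore gives
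\begin{equation*}
\E[\psi'(V_t)]=\E[\psi(V_t)H],\qquad H=\frac1{\kappa t}\int_0^t(1-sb_x(s,V_s))\,dW_s,
\end{equation*}
for bounded $\psi$ with a bounded continuous derivative. Taking $\psi=(\phi\circ\Phi)/\Phi'$,
\begin{equation*}
\E[\phi'(\Phi(V_t))]=\E[\phi(\Phi(V_t))\hat H],\qquad \hat H=\frac{H}{\Phi'(V_t)}+\frac{\Phi''(V_t)}{\Phi'(V_t)^2}.
\end{equation*}
So, $\Phi(V_t)$ has the density $p(y)=\E[\hat H1_{\{\Phi(V_t)>y\}}]$. The integrand defining $H$ is bounded by $C/t$, so $\E[\exp(ct\hat H^2)]\le e$ for a small enough $c$. Now (\ref{eq:jensen}) gives condition \ref{m:modulus}, and with it the continuity of $p$.

By Gronwall's inequality, $\Phi(V_t)$ is a Lipschitz function of $W$ in the Cameron--Martin norm, with constant $C\sqrt t$. Its support is all of $\R$. The Gaussian isoperimetric inequality \cite{Borell} implies that its distribution function satisfies
\begin{equation*}
\mathcal N^{-1}(F(y+s))\ge\mathcal N^{-1}(F(y))+s/(C\sqrt t)\qquad(s>0).
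\end{equation*}
Hence $C\sqrt t\,p\ge\mathcal N'(\mathcal N^{-1}(F))\ge c\,\omega(u)$, which is condition \ref{m:lower}.
\end{proof}

Let us call $\sigma$ \emph{smooth} if $\sigma$, $1/\sigma$, $\sigma_t$, $\sigma_y$ and $\sigma_{yy}$ are bounded and continuous. In that case (\ref{eq:Y}) has a unique solution. Setting $\Psi(t,y)=\int_0^ydz/\sigma(t,z)$, It\^o's formula shows that $V_t=\Psi(t,Y_t)$ satisfies
\begin{equation}\label{eq:lamperti}
dV_t=dW_t+\left(\Psi_t+\frac{q_t}\sigma-\frac\sigma2-\frac{\sigma_y}2\right)(t,Y_t)\,dt.
\end{equation}
If $q$ is bounded then the drift has a bounded derivative with respect to $V$. The inverse $\Phi$ of $\Psi(t,\cdot)$ has $\Phi'=\sigma$ and $\Phi''=\sigma\sigma_y$.

\subsection{Smooth Dupire volatilities}\label{sec:dupire}

Suppose that $\sqrt v$ is smooth, and let $p$ be the marginal densities of (\ref{eq:Y}) with $q=0$ and $\sigma=\sqrt v$. These describe the option prices whose Dupire variance is $v$. Lemma \ref{lem:example} applies to (\ref{eq:lamperti}), and condition \ref{m:dupire} is the forward equation (Lemma \ref{lem:forward}). So $p$ is a regular market, and $v$ is Lipschitz continuous.

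For such prices, and any short rate satisfying (\ref{eq:R}), the only hypothesis left in theorems \ref{thm:unique} and \ref{thm:chaos} is that some calibrated volatility is bounded away from zero.

\subsection{Gaussian rates}\label{sec:gauss}

Take the Black--Scholes prices, for which $v=s^2$ is constant. Let $r=\nu W'$, where $\nu>0$ and $W'$ is a Brownian motion of the filtration which is independent of $W$. If $\sigma$ depends only on time, then $Y_t$ is Gaussian under $\QQ_t$, with variance $\int_0^t\sigma^2\,dt'+\nu^2t^3/3$, and $\E_t[e^{Y_t}]=1$. So
\begin{equation*}
\sigma^2(t)=s^2-\nu^2t^2
\end{equation*}
gives an admissible calibrated model for $T<s/\nu$. By Theorem \ref{thm:unique}, there is no other, even among volatilities depending on the spot. As this solution tends to zero at time $s/\nu$, no admissible model exists when $T\ge s/\nu$.

\subsection{Bounded rates}

For bounded rates, the hypotheses can be checked for prices generated by the model itself, at any maturity.

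\begin{lemma}
Suppose that $W=\rho W'+\sqrt{1-\rho^2}\,W''$, where $|\rho|<1$ and $W',W''$ are Brownian motions of the filtration, with $W''$ independent of $(W',r)$. Suppose that $r$ is bounded, that $\sigma$ is smooth, and that $\sigma_t$ vanishes for large $|y|$.

Then the laws of $Y_t$ under $\QQ_t$ form a regular market, for which $(\sigma,Y)$ is an admissible calibrated model.
\end{lemma}
\begin{proof}
Conditioning on $(W',r)$ leaves $W''$ a Brownian motion, under both $\PP$ and $\QQ_t$. By Lemma \ref{lem:example}, the conditional density $p^*$ and distribution function $F^*$ of $Y_t$ satisfy conditions \ref{m:lower} and \ref{m:modulus} with a deterministic constant. As $p=\E_t[p^*]$ and $\omega$ is concave, condition \ref{m:modulus} passes to $p$.

For condition \ref{m:lower}, set $z=\Psi(t,y)/\sqrt t$. We assume that $z\ge0$, the other case being symmetric. The drift in (\ref{eq:lamperti}) is bounded, so $|V_t-W_t|\le C\sqrt t$. Also, $Z_t$ is bounded above and away from zero. Therefore $1-F(t,y)\ge c\bar{\mathcal N}(z+C)$. Consider the event
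\begin{equation*}
A=\left\{\rho W'_t\le\tfrac12(1+\rho^2)z\sqrt t\right\}.
\end{equation*}
As $(1+\rho^2)/2>|\rho|$, there is a constant $z_0$ such that $\QQ_t(A^c)\le(1-F)/2$ whenever $z\ge z_0$. On $A$ we have $1-F^*\le\bar{\mathcal N}(cz-C)$. So, after increasing $z_0$, we have $1-F^*\le1/2$ and $\omega(1-F^*)\ge cz(1-F^*)$ on $A$. Hence, for $z\ge z_0$,
\begin{equation*}
\sqrt t\,p\ge cz\,\E_t[(1-F^*)1_A]\ge cz(1-F)\ge c\,\omega(1-F)\ge c\,\omega(u),
\end{equation*}
where the third inequality uses $\log(e/(1-F))\le Cz^2$. If $z\le z_0$ then $F^*$ and $1-F^*$ are bounded away from zero on $\{|W'_t|\le\sqrt t\}$, so that $\sqrt t\,p\ge c$.

Finally, set $v=\sigma^2+2G_t/p$, with $G_t$ as in (\ref{eq:MV}). The bounds (\ref{eq:Gmod}) and (\ref{eq:Gbound}) below show that $v$ is bounded and continuous in $y$. Lemma \ref{lem:forward} gives condition \ref{m:dupire} for almost every $k$, and then for every $k$ by continuity.
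\end{proof}

\section{The Forward Equation}\label{sec:forward}

We show here that every calibrated model solves (\ref{eq:MV}). The calculation is the one which leads to (\ref{eq:correction}). Using puts rather than calls allows it to be done with no growth condition on $\sigma$.

First note that, letting $y'$ tend to $\pm\infty$ along sequences on which $p$ tends to zero, condition \ref{m:modulus} gives
\begin{equation}\label{eq:upper}
\sqrt t\,p(t,y)\le L\,\omega(u(t,y))\le L.
\end{equation}
Next, suppose that $Y_t$ has density $p(t,\cdot)$ under $\QQ_t$, and let $G_t(y)=\E_t[q_t1_{\{Y_t>y\}}]$. By (\ref{eq:eta}) and (\ref{eq:jensen}),
\begin{equation}\label{eq:Gmod}
|G_t(y)-G_t(y')|\le\eta\,\omega(|F(t,y)-F(t,y')|).
\end{equation}
As $\E_t[q_t]=0$, the function $G_t$ tends to zero at both ends of the real line. So, using condition \ref{m:lower},
\begin{equation}\label{eq:Gbound}
|G_t(y)|\le\eta\,\omega(u(t,y))\le\eta L\sqrt t\,p(t,y).
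\end{equation}

\begin{lemma}\label{lem:forward}
Let $Y$ solve (\ref{eq:Y}) with $\sigma$ locally bounded, and suppose that $Y_t$ has a density $p(t,\cdot)\le C/\sqrt t$ under $\QQ_t$. Then, for each $t$ and almost every $k>0$,
\begin{equation*}
\E_t\left[(k-e^{Y_t})_+\right]=(k-1)_++\frac k2\int_0^t\left((\sigma^2p)(s,\log k)+2G_s(\log k)\right)ds.
\end{equation*}
\end{lemma}
\begin{proof}
For a smooth $\chi$ with compact support in $(0,\infty)$, set
\begin{equation*}
\phi(y)=\int(k-e^y)_+\chi(k)\,dk,\qquad \psi(y)=\phi'(y)-\phi(y)=-\int_{e^y}^\infty k\chi(k)\,dk.
\end{equation*}
Then $\phi$ and $\psi$ are bounded, and $\psi'(y)=e^{2y}\chi(e^y)$ has compact support. By It\^o's formula,
\begin{equation*}
Z_t\phi(Y_t)-\int_0^tZ_s\left(q_s\psi(Y_s)+\tfrac12\sigma^2(s,Y_s)\psi'(Y_s)\right)ds
\end{equation*}
is a local martingale. It is dominated by the integrable random variable $C(1+\int_0^TZ_s(1+|q_s|)\,ds)$, so is a martingale. Furthermore,
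\begin{align*}
\E_s[q_s\psi(Y_s)]&=\int k\chi(k)G_s(\log k)\,dk,\\
\E_s[\sigma^2(s,Y_s)\psi'(Y_s)]&=\int k\chi(k)(\sigma^2p)(s,\log k)\,dk,
\end{align*}
where the first line uses $\E_s[q_s]=0$. Taking expectations gives the required identity integrated against $\chi$, which was arbitrary.
\end{proof}

\begin{corollary}\label{cor:MV}
Every calibrated model $(\sigma,Y)$ for a regular market satisfies
\begin{equation}\label{eq:identity}
\sigma^2(t,y)=v(t,y)-2G_t(y)/p(t,y)=a_{G_t}(t,y)
\end{equation}
for almost every $(t,y)$, and $Y$ solves (\ref{eq:MV}).
\end{corollary}
\begin{proof}
Comparing Lemma \ref{lem:forward} with condition \ref{m:dupire} at rational times gives the first equality. The second follows from (\ref{eq:Gbound}) and $\sigma^2\ge0$. The law of $Y_t$ is absolutely continuous under $\QQ_t$, and therefore under $\PP$. So $\sigma^2(t,Y_t)=a_{G_t}(t,Y_t)$ almost surely, for almost every $t$.
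\end{proof}

\section{Crossing Estimates}\label{sec:crossing}

We now bound the change in the coefficient of (\ref{eq:MV}) when $Y_t$ is replaced by an arbitrary random variable. Nothing is assumed about the law of the replacement. The estimate is stated for a general finite measure, so that it applies to weighted empirical measures as well as to $\QQ_t$.

Fix a regular market and a time $t\in(0,T]$, which is dropped from the notation where possible. For $\beta\in(0,1/2]$ set
\begin{equation*}
\ell=\sqrt{\log(e/\beta)},\qquad J=\{y:u(y)\ge\beta\},\qquad d=\frac{\sqrt t}{2L\ell}.
\end{equation*}
The set $J$ is an interval whose complement has probability $2\beta$ under $p$, and condition \ref{m:lower} gives
\begin{equation}\label{eq:pJ}
1/p(y)\le L\sqrt T/\beta\qquad(y\in J).
\end{equation}
We will also use $1\le\ell^2\le C/\beta$. The first step is to show that the density is under control within distance $d$ of any point of $J$.

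\begin{lemma}\label{lem:doubling}
If $y\in J$ and $|y'-y|\le d$ then $p(y')\le2L^2p(y)$.
\end{lemma}
\begin{proof}
At any point where $u\le2u(y)$, inequality (\ref{eq:upper}) and the concavity of $\omega$ give
\begin{equation*}
p\le 2L\,\omega(u(y))/\sqrt t\le 2L\ell\,u(y)/\sqrt t=u(y)/d.
\end{equation*}
As $|u'|=p$ almost everywhere, $u$ cannot rise from $u(y)$ to above $2u(y)$ within distance $d$ of $y$. So the first of these inequalities holds at $y'$, and condition \ref{m:lower} bounds its right hand side by $2L^2p(y)$.
\end{proof}

The following is the main estimate of the paper.

\begin{lemma}\label{lem:cross}
Let $Q$ be a finite measure, and let $Y$, $\tilde Y$ and $q$ be real measurable functions with $q$ integrable. Let $G$ be a function satisfying (\ref{eq:Gmod}), and let $\epsilon\ge0$ be such that
\begin{equation}\label{eq:eps}
\left|Q(Y\in I)-\int_Ip\,dy\right|\le\epsilon,\qquad
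\left|\int q1_{\{Y>y\}}\,dQ-G(y)\right|\le\epsilon
\end{equation}
for all intervals $I\subseteq\R$ and all $y\in\R$. Define
\begin{equation*}
\tilde G(y)=\int q1_{\{\tilde Y>y\}}\,dQ,\qquad R=[G/p]_t,\qquad\tilde R=[\tilde G/p]_t.
\end{equation*}
Then, for every $\beta\in(0,1/2]$,
\begin{multline}\label{eq:cross}
\int\left(|\tilde R(\tilde Y)-R(Y)|^2+|R(\tilde Y)-R(Y)|^2\right)dQ\\
\le C\left(\ell^2\int|Y-\tilde Y|^2\,dQ+\beta+\frac\epsilon{\beta^3}+\frac\tau\beta\right),
\end{multline}
where $\tau=\int|q|1_{\{|q|>2\eta\ell\}}\,dQ$.
\end{lemma}
\begin{proof}
The integrand on the left is bounded and $Q$ has total mass at most $1+\epsilon$, so the result is trivial for $\epsilon>1$. We therefore assume that $\epsilon\le1$, and that $\Delta=Y-\tilde Y$ is square integrable. The set $\{Y\notin J\}$ has measure at most $2\beta+2\epsilon$, so its contribution is covered by the right hand side.

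Define
\begin{equation*}
j(y)=\int|\Delta|1_{\{|Y-y|\le2|\Delta|\}}\,dQ,
\end{equation*}
and let $\mathcal E(y,y')=|\tilde R(y')-R(y)|+|R(y')-R(y)|$. We claim that
\begin{equation}\label{eq:pointwise}
\mathcal E(y,y')\le C\left(\ell\delta+\ell\beta+\frac{\ell\epsilon+\tau}\beta\right)
\end{equation}
whenever $y\in J$, $\delta>|y-y'|$ and $\delta^2>j(y)/p(y)$.

If $2\delta>d$ then $\mathcal E\le4B\sqrt t=8BL\ell d\le C\ell\delta$, as required. So, suppose that $2\delta\le d$, and set $x=|F(y)-F(y')|$. Lemma \ref{lem:doubling} gives $x\le2L^2p(y)\delta$. Considering the cases $x\ge\beta^2$ and $x<\beta^2$ separately shows that $\omega(x)\le2\ell(x+\beta^2)$. Together with (\ref{eq:pJ}), this gives
\begin{equation}\label{eq:omega}
\omega(x)/p(y)\le C\ell(\delta+\beta).
\end{equation}
Next, the truncation satisfies $|[\lambda z]_t-[z]_t|\le B\sqrt t\,|\lambda-1|$ for all real $z$ and $\lambda>0$. Taking $\lambda=p(y')/p(y)$ and using condition \ref{m:modulus},
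\begin{equation*}
\left|[w/p(y')]_t-[w/p(y)]_t\right|\le BL\,\omega(x)/p(y)
\end{equation*}
for every real $w$. Apply this with $w=\tilde G(y')$ and with $w=G(y')$. As the truncation is $1$-Lipschitz, (\ref{eq:Gmod}) gives
\begin{equation}\label{eq:E}
\mathcal E(y,y')\le\frac{C\,\omega(x)+|\tilde G(y')-G(y)|}{p(y)}.
\end{equation}

Let $A$ be the symmetric difference of $\{Y>y\}$ and $\{\tilde Y>y'\}$. On $A$ we have $(Y-y)(\tilde Y-y')\le0$, and therefore $|Y-y|\le|\Delta|+\delta$. So either $|Y-y|\le2\delta$, or else $|\Delta|>\delta$ and $|Y-y|\le2|\Delta|$. Using Lemma \ref{lem:doubling} and (\ref{eq:eps}) for the first possibility, and Markov's inequality for the second,
\begin{equation*}
Q(A)\le8L^2p(y)\delta+\epsilon+j(y)/\delta\le Cp(y)\delta+\epsilon.
\end{equation*}
Consequently,
\begin{equation*}
|\tilde G(y')-G(y)|\le\epsilon+2\eta\ell\,Q(A)+\tau\le C\ell\left(p(y)\delta+\epsilon\right)+\tau.
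\end{equation*}
Substituting this and (\ref{eq:omega}) into (\ref{eq:E}), and using (\ref{eq:pJ}), proves (\ref{eq:pointwise}).

As $\mathcal E$ is bounded, the last term of (\ref{eq:pointwise}) need not be squared when we square the inequality. Taking the infimum over $\delta$ gives
\begin{equation}\label{eq:squared}
\mathcal E(y,y')^2\le C\left(\ell^2|y-y'|^2+\ell^2\frac{j(y)}{p(y)}+\beta+\frac{\ell\epsilon+\tau}\beta\right)
\end{equation}
for $y\in J$. It remains to integrate the term containing $j$.

Set $g=L\sqrt t/\omega(u)$, so that $1/p\le g\le L^2/p$ by condition \ref{m:lower} and (\ref{eq:upper}). The function $g$ first decreases and then increases, and is bounded by $C/\beta$ on $J$. So, for any interval $I$, each set $\{g1_{I\cap J}>s\}$ with $s>0$ is a union of at most two intervals. Applying (\ref{eq:eps}) to these sets and integrating over $s$,
\begin{equation*}
\int_{\{Y\in I\cap J\}}\frac{dQ}{p(Y)}\le\int_{I\cap J}gp\,dy+\frac{C\epsilon}\beta\le L^2|I|+\frac{C\epsilon}\beta.
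\end{equation*}
We use this for the intervals with centre $Y$ and length $4|\Delta|$ which occur in the definition of $j$. By Fubini's theorem,
\begin{equation*}
\int_{\{Y\in J\}}\frac{j(Y)}{p(Y)}\,dQ\le\int|\Delta|\left(4L^2|\Delta|+\frac{C\epsilon}\beta\right)dQ\le C\left(\int\Delta^2\,dQ+\frac{\epsilon^2}{\beta^2}\right).
\end{equation*}
Now put $y=Y$ and $y'=\tilde Y$ in (\ref{eq:squared}) and integrate over $\{Y\in J\}$. As $\ell^2\le C/\beta$ and $\epsilon\le1$, this gives (\ref{eq:cross}).
\end{proof}

The Lipschitz condition in the definition of admissibility turns this into a bound on the variance.

\begin{corollary}\label{cor:cross}
Suppose that there is an admissible calibrated model, and let $G_t$ be the corresponding function in (\ref{eq:MV}). For every $t$ outside a fixed null set, the following holds. If the hypotheses of Lemma \ref{lem:cross} are satisfied with $G=G_t$, then
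\begin{equation*}
\int|a_{\tilde G}(t,\tilde Y)-a_{G_t}(t,Y)|^2\,dQ
\end{equation*}
is bounded by the right hand side of (\ref{eq:cross}).
\end{corollary}
\begin{proof}
We have
\begin{equation*}
|a_{\tilde G}(t,\tilde Y)-a_{G_t}(t,Y)|\le|v(t,\tilde Y)-v(t,Y)|+2|\tilde R(\tilde Y)-R(Y)|.
\end{equation*}
If $v$ is Lipschitz then the result follows at once. Otherwise $\sigma^2$ is Lipschitz. For almost every $t$, equation (\ref{eq:identity}) and continuity in $y$ then give $v=\sigma^2+2R$ for all $y$. So
\begin{equation*}
|v(t,\tilde Y)-v(t,Y)|\le C|\tilde Y-Y|+2|R(\tilde Y)-R(Y)|,
\end{equation*}
and Lemma \ref{lem:cross} bounds this also.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

The factor $\ell^2$ in (\ref{eq:cross}) is exactly one logarithm of $1/\beta$. The idea is to choose $\beta$ at each time to be proportional to the current error, which leads to a differential inequality of Osgood type.

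We start with a bound on the tails of $q$. On the event $\{|q_t|>2\eta\ell\}$,
\begin{equation*}
|q_t|+q_t^2\le Ce^{q_t^2/(2\eta^2)}\le Ce^{-2\ell^2}e^{q_t^2/\eta^2}.
\end{equation*}
So, by (\ref{eq:eta}),
\begin{equation}\label{eq:tail}
\E_t\left[(|q_t|+q_t^2)1_{\{|q_t|>2\eta\ell\}}\right]\le C\beta^2.
\end{equation}

\begin{lemma}\label{lem:osgood}
Let $\alpha$ and $\tilde\alpha$ be progressively measurable, with $m\le\alpha\le M$ and $0\le\tilde\alpha\le M$ for constants $M\ge m>0$. Let $Y$ and $\tilde Y$ start at $0$ and satisfy
\begin{equation*}
dY=(q-\tfrac12\alpha)\,dt+\sqrt\alpha\,dW,\qquad d\tilde Y=(q-\tfrac12\tilde\alpha)\,dt+\sqrt{\tilde\alpha}\,dW,
\end{equation*}
and set $\phi(t)=\E_t[|Y_t-\tilde Y_t|^2]$. Suppose that there are $K>0$ and $\theta\in(0,1]$ such that, for almost every $t$,
\begin{equation}\label{eq:hyp}
\E_t\left[|\alpha_t-\tilde\alpha_t|^2\right]\le K\left(\ell^2\phi(t)+\beta+\theta\beta^{-3}\right)
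\end{equation}
holds for all $\beta\in(0,1/2]$. Then
\begin{equation*}
\sup_{t\le T}\phi(t)+\E\left[\sup_{t\le T}|Y_t-\tilde Y_t|^2\right]\le C\theta^\gamma,
\end{equation*}
where $C$ and $\gamma\in(0,1]$ depend only on $K$, $m$, $M$, $T$, $\eta$ and the bound (\ref{eq:R}).
\end{lemma}
\begin{proof}
The rate cancels from $\Delta=Y-\tilde Y$, which therefore has bounded coefficients and bounded moments of all orders. So we can take expectations in It\^o's formula for $Z\Delta^2$. This shows that $\phi$ is absolutely continuous, with
\begin{equation*}
\phi'(t)=\E_t\left[-q_t\Delta_t^2-\Delta_t(\alpha_t-\tilde\alpha_t)+(\sqrt{\alpha_t}-\sqrt{\tilde\alpha_t})^2\right]
\end{equation*}
almost everywhere. The Cauchy--Schwarz inequality and (\ref{eq:tail}) give
\begin{equation*}
\E_t[|q_t|\Delta_t^2]\le2\eta\ell\,\phi(t)+C\beta.
\end{equation*}
Also, $(\sqrt\alpha-\sqrt{\tilde\alpha})^2\le|\alpha-\tilde\alpha|^2/m$. So, by (\ref{eq:hyp}), for almost every $t$ and all $\beta\in(0,1/2]$,
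\begin{equation*}
\phi'(t)\le C\left(\ell^2\phi(t)+\beta+\theta\beta^{-3}\right).
\end{equation*}

Set $\psi=\phi+\theta^{1/4}$, and let $M_1\ge1$ be a constant, independent of $\theta$, with $\psi\le M_1/2$. At time $t$ choose $\beta=\psi(t)/M_1$. Then $\theta\beta^{-3}\le M_1^3\psi$, because $\theta\le\psi^4$. Writing $\lambda=\log(eM_1/\psi)$, which is the corresponding value of $\ell^2$, we obtain $\psi'\le C\psi\lambda$. That is, $\lambda'\ge-C\lambda$. Therefore
\begin{equation*}
\lambda(t)\ge e^{-CT}\lambda(0)\ge\tfrac14e^{-CT}\log(1/\theta),
\end{equation*}
and so $\psi\le C\theta^{\gamma_1}$ with $\gamma_1=e^{-CT}/4$.

The same choice of $\beta$ in (\ref{eq:hyp}) gives $\E_t[|\alpha_t-\tilde\alpha_t|^2]\le C\psi\lambda\le C\psi^{1/2}$. As $\alpha$ and $\tilde\alpha$ are bounded,
\begin{equation*}
\E\left[|\alpha_t-\tilde\alpha_t|^2\right]\le\E[1/Z_t]^{1/2}\,\E_t\left[|\alpha_t-\tilde\alpha_t|^4\right]^{1/2}\le C\theta^{\gamma_1/4}.
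\end{equation*}
Doob's inequality now gives the result with $\gamma=\gamma_1/4$.
\end{proof}

The first of the two theorems follows.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Corollary \ref{cor:MV}, $Y$ solves (\ref{eq:MV}), and its variance $\alpha$ is bounded away from zero. Let $\tilde Y$ be any solution of (\ref{eq:MV}), with variance $\tilde\alpha$. Both variances are bounded by $\sup|v|+2B\sqrt T$.

Apply Corollary \ref{cor:cross} to the measure $Q=\QQ_t$ and the random variables $Y_t$, $\tilde Y_t$ and $q_t$. Here (\ref{eq:eps}) holds with $\epsilon=0$, and $\tau\le C\beta^2$ by (\ref{eq:tail}). This gives
\begin{equation*}
\E_t\left[|\alpha_t-\tilde\alpha_t|^2\right]\le C\left(\ell^2\,\E_t\left[|Y_t-\tilde Y_t|^2\right]+\beta\right)
\end{equation*}
for almost every $t$ and all $\beta\in(0,1/2]$. So Lemma \ref{lem:osgood} applies with every $\theta\in(0,1]$, and letting $\theta$ decrease to $0$ shows that $\tilde Y=Y$.

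If $(\tilde\sigma,\tilde Y)$ is a calibrated model then $\tilde Y$ solves (\ref{eq:MV}) by Corollary \ref{cor:MV}, and so equals $Y$. The two models then have the same function $G_t$, and (\ref{eq:identity}) gives $\tilde\sigma=\sigma$ almost everywhere.
\end{proof}

\section{Propagation Of Chaos}\label{sec:particles}

The argument for the particle system is the same, with $\QQ_t$ replaced by a weighted empirical measure. The errors $\epsilon$ in (\ref{eq:eps}) involve only the independent copies $Y^i$, and not the interacting particles. So they are controlled by the following standard bound.

\begin{lemma}\label{lem:empirical}
If $(\xi_i,U_i)$ are independent and identically distributed pairs of real random variables, with $\xi_1$ square integrable, then
\begin{equation*}
\E\left[\sup_y\left|\frac1N\sum_{i=1}^N\xi_i1_{\{U_i>y\}}-\E\left[\xi_11_{\{U_1>y\}}\right]\right|\right]\le4\left(\E[\xi_1^2]/N\right)^{1/2}.
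\end{equation*}
\end{lemma}
\begin{proof}
By symmetrization (\cite{vdVW} Lemma 2.3.1), the left hand side is at most
\begin{equation*}
\frac2N\,\E\left[\sup_y\left|\sum_is_i\xi_i1_{\{U_i>y\}}\right|\right],
\end{equation*}
where the $s_i$ are independent random signs. Condition on the pairs and list them in decreasing order of $U_i$. The sums are then partial sums of a martingale, and Doob's inequality bounds the conditional expectation by $2(\sum_i\xi_i^2)^{1/2}$. Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
Set $\theta=(h+N^{-1/2})/(T+1)$, which is at most $1$, and
\begin{equation*}
\alpha^i_t=a_{G_t}(t,Y^i_t),\qquad\tilde\alpha^i_t=a^N(t,X^i_{\bar t}),\qquad\phi(t)=\E\left[Z^1_t|Y^1_t-X^1_t|^2\right].
\end{equation*}
For a fixed $t$, let $Q$ be the random measure on $\{1,\ldots,N\}$ which gives mass $Z^i_t/N$ to $i$. We apply Corollary \ref{cor:cross}, for each outcome, to the functions
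\begin{equation*}
Y(i)=Y^i_t,\qquad\tilde Y(i)=X^i_{\bar t},\qquad q(i)=q^i_t.
\end{equation*}
With these choices, $\tilde G=G^N_t$.

Let $\epsilon$ be the least number satisfying (\ref{eq:eps}). The indicator of an interval is a difference of indicators of half-lines. So Lemma \ref{lem:empirical}, with $U_i=Y^i_t$ and with $\xi_i$ equal to $Z^i_t$ and then to $Z^i_tq^i_t$, gives $\E[\epsilon]\le CN^{-1/2}$. Inequality (\ref{eq:tail}) gives $\E[\tau]\le C\beta^2$. Also, as $a^N$ is bounded and $q$ has bounded moments, $\E[|X^1_t-X^1_{\bar t}|^4]\le Ch^2$. By exchangeability and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:D}
\E\left[\int|Y-\tilde Y|^2\,dQ\right]=\E\left[Z^1_t|Y^1_t-X^1_{\bar t}|^2\right]\le2\phi(t)+Ch.
\end{equation}
Taking expectations in Corollary \ref{cor:cross}, and using exchangeability again,
\begin{equation*}
\E\left[Z^1_t|\alpha^1_t-\tilde\alpha^1_t|^2\right]\le C\left(\ell^2\phi(t)+\beta+\theta\beta^{-3}\right)
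\end{equation*}
for almost every $t$ and all $\beta\in(0,1/2]$. This is hypothesis (\ref{eq:hyp}) on the product space, for the Brownian motion $W^1$ and the rate $q^1$. So Lemma \ref{lem:osgood} gives
\begin{equation}\label{eq:rate}
\sup_{t\le T}\phi(t)+\E\left[\sup_{t\le T}|X^1_t-Y^1_t|^2\right]\le C\theta^\gamma.
\end{equation}

We finally bound the error in the local variance. For any $\delta>0$, the sets $\{Y>y\}$ and $\{\tilde Y>y\}$ can differ only where $|Y-y|\le\delta$ or $|Y-\tilde Y|>\delta$. So, by (\ref{eq:upper}), (\ref{eq:eps}) and the Cauchy--Schwarz inequality,
\begin{equation*}
\sup_y|G^N_t-G_t|\le\epsilon+\left(\int q^2\,dQ\right)^{1/2}\left(\frac{2L\delta}{\sqrt t}+\epsilon+\frac1{\delta^2}\int|Y-\tilde Y|^2\,dQ\right)^{1/2}.
\end{equation*}
Taking $\delta=\theta^{\gamma/3}$ and using (\ref{eq:D}) and (\ref{eq:rate}),
\begin{equation*}
\E\left[\sup_y|G^N_t-G_t|\right]\le Ct^{-1/4}\theta^{\gamma/6}.
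\end{equation*}
The functions $a^N$ and $a_{G_t}$ are bounded, and on $J$ they differ by at most $C\beta^{-1}\sup_y|G^N_t-G_t|$, by (\ref{eq:pJ}). Therefore
\begin{equation*}
\E\left[\int|a^N-a_{G_t}|^2p\,dy\right]\le C\left(\beta+\beta^{-1}t^{-1/4}\theta^{\gamma/6}\right).
\end{equation*}
Choose $\beta=\theta^{\gamma/12}/2$ and integrate over $t$. As $a_{G_t}=\sigma^2$ almost everywhere, this and (\ref{eq:rate}) give the theorem, with $\gamma/12$ in place of $\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abergel}
F. Abergel and R. Tachet.
A nonlinear partial integro-differential equation from mathematical finance.
\emph{Discrete Contin. Dyn. Syst.}, 27(3):907--917, 2010.

\bibitem{Atlan}
M. Atlan.
Localizing volatilities.
Preprint, arXiv:math/0604316, 2006.

\bibitem{BBBS}
C. Bayer, D. Belomestny, O. Butkovsky and J. Schoenmakers.
A reproducing kernel Hilbert space approach to singular local stochastic volatility McKean--Vlasov models.
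arXiv:2203.01160, 2022.

\bibitem{Borell}
C. Borell.
The Brunn--Minkowski inequality in Gauss space.
\emph{Invent. Math.}, 30:207--216, 1975.

\bibitem{BossyTalay}
M. Bossy and D. Talay.
Convergence rate for the approximation of the limit law of weakly interacting particles: application to the Burgers equation.
\emph{Ann. Appl. Probab.}, 6(3):818--861, 1996.

\bibitem{CMR}
A. Cozma, M. Mariapragassam and C. Reisinger.
Calibration of a hybrid local-stochastic volatility stochastic rates model with a control variate particle method.
\emph{SIAM J. Financial Math.}, 10(1):181--213, 2019. arXiv:1701.06001.

\bibitem{Djete}
M. F. Djete.
Nonregular McKean--Vlasov equations and calibration problem in local stochastic volatility models.
\emph{Math. Oper. Res.}, doi:10.1287/moor.2023.0326.

\bibitem{Dupire}
B. Dupire.
Pricing with a smile.
\emph{Risk}, 7(1):18--20, 1994.

\bibitem{GHL}
J. Guyon and P. Henry-Labord\`ere.
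Being particular about calibration.
\emph{Risk}, January 2012.

\bibitem{GHLbook}
J. Guyon and P. Henry-Labord\`ere.
\emph{Nonlinear Option Pricing}, Chapter 11.
Chapman and Hall, 2013.

\bibitem{HokTan}
J. Hok and S.-H. Tan.
Calibration of local volatility model with stochastic interest rates by efficient numerical PDE method.
arXiv:1803.03941, 2018.

\bibitem{JLO}
B. Joseph, G. Loeper and J. Ob{\l}\'oj.
Calibration of local volatility models with stochastic interest rates using optimal transport.
\emph{Finance Stoch.}, 30:397--439, 2026.

\bibitem{JourdainReygner}
B. Jourdain and J. Reygner.
Propagation of chaos for rank-based interacting diffusions and long time behaviour of a scalar quasilinear parabolic equation.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 1:455--506, 2013.

\bibitem{JourdainZhou}
B. Jourdain and A. Zhou.
Existence of a calibrated regime switching local volatility model.
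\emph{Math. Finance}, 30(2):501--546, 2020.

\bibitem{LSZ}
D. Lacker, M. Shkolnikov and J. Zhang.
Inverting the Markovian projection, with an application to local stochastic volatility models.
\emph{Ann. Probab.}, 48(5):2189--2211, 2020.

\bibitem{Loeper}
G. Loeper.
Uniqueness of the solution to the Vlasov--Poisson system with bounded density.
\emph{J. Math. Pures Appl.}, 86:68--79, 2006.

\bibitem{Mustapha}
S. Mustapha.
Strong existence and uniqueness of a calibrated local stochastic volatility model.
Preprint, arXiv:2406.14074, 2024.

\bibitem{Nualart}
D. Nualart.
\emph{The Malliavin Calculus and Related Topics}.
Springer, second edition, 2006.

\bibitem{Ogetbil}
O. \"Ogetbil, N. Ganesan and B. Hientzsch.
Calibrating local volatility models with stochastic drift and diffusion.
arXiv:2009.14764, 2020.

\bibitem{ReisingerTsianni}
C. Reisinger and M. O. Tsianni.
Numerical analysis of a particle system for the calibrated Heston-type local stochastic volatility model.
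Preprint, arXiv:2504.14343, 2025.

\bibitem{vdVW}
A. W. van der Vaart and J. A. Wellner.
\emph{Weak Convergence and Empirical Processes}.
Springer, 1996.

\bibitem{Mutual}
Well-posedness of calibrated stochastic volatility models via mutual information.
Preprint, arXiv:2612.49511.

\bibitem{Yudovich}
V. I. Yudovich.
Non-stationary flow of an ideal incompressible liquid.
\emph{USSR Comput. Math. Math. Phys.}, 3(6):1407--1456, 1963.

\end{thebibliography}

\end{document}
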